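\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\nw}[1]{\|#1\|_{\mathcal W}}

\begin{document}

\title[A second critical mass for the PKS--NS system]{A second critical mass for the 3D Patlak--Keller--Segel--Navier--Stokes system near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wang, Wang and Wei showed that a strong Couette flow $(Ay,0,0)$ keeps the cell density of the 3D Patlak--Keller--Segel--Navier--Stokes system bounded when the mass is below $16\pi^2$, and that certain concentrated, streamwise independent data of larger mass blow up. We study general data of large mass, with the fluid starting from the Couette flow, and find a second sharp threshold, $8\pi^3$. Below it, strong shear suppresses aggregation on a nonempty open set of data. Above it, suppression occurs only on a meagre set. Except for a discrete set of masses, the density then reaches the level $A^{1/4}$ within a time independent of $A$, for an open dense set of three-dimensional data. For every positive datum of any mass, the first time at which this level is reached converges, as $A\to\infty$, to the lifespan of the averaged planar problem. The proof combines a Fourier estimate for the fluid that allows densities polynomially large in $A$, a local virial inequality that is exact at mass $8\pi$, and the conformal eigenvalue bound of Li and Yau.
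\end{abstract}

\maketitle

{\small {\bf Keywords:} Patlak--Keller--Segel--Navier--Stokes system; Couette flow; critical mass; generic aggregation}

\section{Introduction}

We start from the parabolic--elliptic Patlak--Keller--Segel (PKS) system
\begin{equation}\label{ks}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\qquad -\Delta c=\rho-\bar\rho ,
\end{equation}
in the form used by J\"ager and Luckhaus \cite{JL}, where the bar denotes the spatial mean. It models cells that diffuse and climb the gradient of a chemical which they produce. In two dimensions,1 a concentrated mass larger than $8\pi$ causes blow-up, and every interior singularity carries at least this mass \cite{BDP,SS1}. In three dimensions, blow-up is possible with any mass.

An ambient flow can prevent these singularities. Kiselev and Xu \cite{KX} proved this for strong mixing flows. Bedrossian and He \cite{BH} treated shear flows. These act only on the modes that vary along the streamlines, so in three dimensions a planar problem survives and a mass restriction remains. For a fluid driven by the cells, suppression near Couette flow was obtained by Zeng, Zhang and Zi \cite{ZZZ} in two dimensions and by Cui, Wang and Wang \cite{CWW} in three.

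We work in the setting of Cui, Wang, Wang and Wei \cite{CWWW}. Let $\T=\mathbb R/2\pi\mathbb Z$, $A\ge1$ and $e_1=(1,0,0)$, and write the fluid velocity as $Aye_1+u$. The Patlak--Keller--Segel--Navier--Stokes (PKS--NS) system reads
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\partial_tn+Ay\partial_xn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c=n-\bar n,\\
&\partial_tu+Ay\partial_xu+Au_2e_1+u\cdot\nabla u+\nabla P=\Delta u+ne_1,\qquad \nabla\cdot u=0,\\
&(n,u)|_{t=0}=(n_{\rm in},0).
\end{aligned}\right.
\end{equation}
All unknowns are $2\pi$-periodic in the Kelvin coordinates $(x-Aty,y,z)$. Time is not rescaled by $A$. We write $T_A$ for the maximal existence time and $M=\int n_{\rm in}$ for the mass.

By \cite[Theorem 1.1]{CWWW}, if $M<16\pi^2$ and $A$ is large, then $T_A=\infty$ and $n$ is bounded independently of $A$. By \cite[Theorem 1.2]{CWWW}, each $M>16\pi^2$ admits a smooth positive datum that blows up. These data are concentrated and independent of $x$, so the flow does not act on them. This leaves open what strong shear does to a typical datum of large mass, and for which masses it can help at all. Our aim is to answer these two questions.

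Put $Y=(y,z)$, $f_0(Y)=\frac1{2\pi}\int_\T f\,dx$ and $f_{\neq}=f-f_0$, and let
\[
\mathcal X_M=\Big\{n_{\rm in}\in H^2(\T^3):\ \min n_{\rm in}>0,\ \int n_{\rm in}=M\Big\}.
\]
We say that the flow \emph{suppresses aggregation} for $n_{\rm in}$ if there are $A_0$ and $C$ such that
\[
T_A=\infty\quad\text{and}\quad \sup_{t\ge0}\|n(t)\|_{L^\infty}\le C\qquad\text{for all }A\ge A_0 .
\]
Let $\mathcal S_M\subset\mathcal X_M$ be the set of such data. The first result of \cite{CWWW} gives $\mathcal S_M=\mathcal X_M$ for $M<16\pi^2$.

\begin{theorem}[The second critical mass]\label{thm1}
{\rm(i)} Let $M>8\pi^3$. Then $\mathcal S_M$ is meagre in $\mathcal X_M$. If moreover $M\notin16\pi^2\mathbb N$, there is an open dense set $\mathcal O_M\subset\mathcal X_M$ with the following property. Each of its elements has a neighbourhood, a time $T<\infty$ and an amplitude $A_0$ such that
\[
\sup_{t<\min\{T,T_A\}}\|n(t)\|_{L^\infty}\ge A^{1/4}
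\]
for all data in the neighbourhood and all $A\ge A_0$. The $x$-independent elements of $\mathcal O_M$ are dense among the $x$-independent data, and they blow up in finite time for every $A$.

{\rm(ii)} Let $M<8\pi^3$. There is $\delta_M>0$ such that $\mathcal S_M$ contains every $n_{\rm in}\in\mathcal X_M$ with $\|(n_{\rm in})_0-\bar n\|_{H^2}<\delta_M$, whatever the size of $(n_{\rm in})_{\neq}$.
\end{theorem}

The second theorem identifies, for each datum, when the aggregation takes place. Let $\rho$ solve \eqref{ks} on $\T^2$ with datum $(n_{\rm in})_0$, and let $T_*\in(0,\infty]$ be its lifespan. For $A^{1/4}>\|n_{\rm in}\|_{L^\infty}$, define the aggregation time
\[
\tau_A(n_{\rm in})=\sup\big\{t<T_A:\ \|n(s)\|_{L^\infty}\le A^{1/4}\text{ for all }s\le t\big\}.
\]

\begin{theorem}[Limit of the aggregation time]\label{thm2}
Let $n_{\rm in}\in H^2(\T^3)$ be positive, of any mass. If $A_j\to\infty$ and $n^j_{\rm in}\to n_{\rm in}$ in $H^2$, then
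\[
\tau_{A_j}(n^j_{\rm in})\longrightarrow T_* ,
\]
and the densities $n^j$ converge to $\rho$ uniformly on compact time intervals in $(0,T_*)$. If $T_*<\infty$, then for large $j$ the solution is still smooth at time $\tau_{A_j}$, and its maximum there equals $A_j^{1/4}$.
\end{theorem}

\begin{remark}[The three mass regimes]
For $M<16\pi^2$, suppression holds for all data \cite{CWWW}. For $16\pi^2<M<8\pi^3$, it holds on one open set and fails on another. The second set is a neighbourhood of a blow-up datum of \cite{CWWW}, by Theorem \ref{thm2}. For $M>8\pi^3$, it fails generically. Thus $8\pi^3$ is exactly the supremum of the masses for which $\mathcal S_M$ has an interior point.
\end{remark}

\begin{remark}[Origin of the threshold]
The zero mode has mass $m=M/2\pi$, so $M=8\pi^3$ corresponds to $m=4\pi^2$. At this mass the uniform state loses linear stability. The same number is the largest value of the first eigenvalue times the area in the conformal class of the square torus \cite{LY}. For this reason no other steady state can be stable above the threshold.
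\end{remark}

\begin{remark}[What is not proved]
For $x$-dependent data we prove that the density reaches $A^{1/4}$, which excludes any bound uniform in $A$. We do not prove that these solutions blow up at a fixed finite $A$. The exponent $1/4$ is not optimized. The initial velocity perturbation is zero, as in \cite[Theorem 1.2]{CWWW}. We make no claim at $M=8\pi^3$.
\end{remark}

\begin{remark}[Earlier work without flow]
Secondary critical masses for radial solutions were found by Winkler \cite{Win} and by Wang and Winkler \cite{WW}. The closest result to our planar genericity statement is due to Choi and Seo \cite{CS}. They show on a disk that, from the critical mass upwards, an open dense set of data blows up in finite or infinite time. The planar propositions below are tools, and we claim no priority for them. We prove them because we need them on the torus and, in part, with an error term produced by the fluid.
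\end{remark}

\begin{remark}[Local theory]\label{local}
We use the standard local theory of \eqref{main} in $H^2$, as stated in \cite[Section 1]{CWWW}. The solution is continuous in $H^2$ in Kelvin coordinates and smooth for $t>0$, and $n$ stays positive. It continues as long as $\|n\|_{L^\infty}+\|u\|_{L^\infty}$ is bounded. The analogous facts hold for \eqref{ks} on $\T^2$, whose solution depends smoothly on the datum before its lifespan.
\end{remark}

\noindent\textbf{Notations.}
\begin{itemize}
\item We expand $f=\sum_{k\in\mathbb Z^3}\hat f_k(t)e^{i\xi(t)\cdot(x,y,z)}$, where $\xi(t)=(k_1,k_2-Ak_1t,k_3)$.
\item $\nw f=\sum_k|\hat f_k|$. This norm is submultiplicative, dominates the $L^\infty$ norm, and is dominated by the $H^2$ norm in Kelvin coordinates. Also $\nw{\nabla c_0}\le\nw{n_0}$ and $\nw{\nabla c_{\neq}}\le\nw{n_{\neq}}$.
\item $\nu=A^{2/3}$, and $v^\perp=(v_2,v_3)$ for a vector $v$.
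\item On $\T^2$, $|Y|$ is the distance to the origin, $B_r(a)$ is a ball, $B_r=B_r(0)$, and $K=(-\Delta)^{-1}$ on functions of mean zero.
\item $\mathcal Y_m$ is the set of positive functions in $H^2(\T^2)$ of mass $m$.
\item Constants never depend on $A$.
\end{itemize}

\section{Key ideas and proofs of the main theorems}

\subsection{Main difficulties and proof strategy}\

\smallskip\noindent$\bullet$ \textbf{The fluid under a large density.}
To follow the solution beyond the planar blow-up time, we must control the fluid while the density grows with $A$. The linearized flow amplifies each Fourier mode of the velocity by at most a multiple of $1+At$. Once the direct response to $n_0$ is removed, this bound closes the nonlinear estimates in $\mathcal W$.

\smallskip\noindent$\bullet$ \textbf{Planar blow-up cannot be avoided by small errors.}
A planar singularity may carry exactly the mass $8\pi$, so the usual virial argument has no margin. We use an inequality that is exact at $8\pi$. The margin then comes from the positivity of the density around the singular point.

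\smallskip\noindent$\bullet$ \textbf{Global planar solutions are exceptional.}
Bounded solutions converge to steady states, and all steady states of mass $m>4\pi^2$ are unstable. A cone argument and Baire's theorem then apply.

\subsection{Decomposition of the velocity}
Let $U(t,Y)$ solve $\partial_tU-\Delta U=n_0-\bar n$ with $U(0)=0$, and set
\[
w=u-(\bar nt+U)e_1,\qquad \mathcal L=\partial_t+(Ay+\bar nt)\partial_x-\Delta .
\]
Then $w(0)=0$, $\nabla\cdot w=0$, and
\begin{align}
\mathcal Lw+Aw_2e_1+\nabla P&=n_{\neq}e_1-\partial_x(Uw_{\neq})-(w\cdot\nabla U)e_1-\nabla\cdot(w\otimes w),\label{eqw}\\
\mathcal Ln_{\neq}&=-\nabla\cdot\big[n(w+\nabla c)+Un_{\neq}e_1\big]_{\neq}.\label{eqn}
\end{align}
The zero mode $n_0$ solves the perturbed planar system
\begin{equation}\label{pks}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c+F),\qquad -\Delta c=\rho-\bar\rho\qquad\text{on }\T^2,
\end{equation}
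with the error flux
\begin{equation}\label{flux}
F=n_0w_0^\perp+\big[n_{\neq}(w_{\neq}+\nabla c_{\neq})\big]_0^\perp .
\end{equation}

\subsection{Reduction to three propositions}

\begin{proposition}\label{P1}
For each $N\ge1$ there are $A_N$ and $C_N$ with the following property. Let $\nw{n_{\rm in}}\le N$, $A\ge A_N$ and $0<T\le T_A$. Assume that one of the bounds
\[
{\rm(a)}\ \ \nw{n_0}\le A^{3/10},\qquad\qquad {\rm(b)}\ \ \|n_0\|_{L^\infty}\le A^{1/4}
\]
holds throughout $[0,T)$. Then on $[0,T)$
\begin{equation}\label{P1est}
\nw{n_{\neq}}\le C_Ne^{-\nu t},\qquad \nw F\le C_N\big(A^{-2/3}+e^{-2\nu t}\big).
\end{equation}
If $T<\infty$, then $T<T_A$.
\end{proposition}

In particular, for each $\beta>0$ and all $t<T$,
\begin{equation}\label{Fint}
\int_0^t(t-s)^{-1/2}e^{-\beta(t-s)}\nw{F(s)}\,ds\le C_{N,\beta}A^{-1/3}.
\end{equation}

\begin{proposition}\label{P2}
Let $\rho$ solve \eqref{ks} on $\T^2$ with a positive $H^2$ datum and lifespan $T_*<\infty$, and let $\sigma>0$. There is no sequence of smooth nonnegative solutions $\rho_j$ of \eqref{pks} on $[T_*/2,T_*+2\sigma]$ whose fluxes satisfy $\|F_j\|_{L^\infty_{t,Y}}\to0$ and for which $\rho_j(t)\rightharpoonup\rho(t)$ at every $t\in[T_*/2,T_*)$.
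\end{proposition}

Taking $F_j=0$ and using continuous dependence, we see that the planar data with finite lifespan form an open set.

\begin{proposition}\label{P3}
Let $m>4\pi^2$. The data in $\mathcal Y_m$ whose solutions of \eqref{ks} are global and bounded lie in a countable union of closed nowhere dense sets. If $m\notin8\pi\mathbb N$, the data with finite lifespan are open and dense in $\mathcal Y_m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
We drop the index $j$. The norms $\nw{n_{\rm in}}$ are bounded by a fixed $N$.

\textbf{Step 1.} Fix $T<T_*$ and put $h=n_0-\rho$. As long as $t\le T$ and $\nw h\le1$, condition (a) holds for large $A$. Duhamel's formula and \eqref{Fint} then give
\[
\nw{h(t)}\le\nw{h(0)}+C_T\int_0^t(t-s)^{-1/2}\nw{h(s)}\,ds+C_TA^{-1/3}.
\]
The singular Gronwall inequality and the last assertion of Proposition \ref{P1} show that the solution exists on $[0,T]$ and that $\sup_{[0,T]}\nw h\to0$. By \eqref{P1est}, $n$ is bounded on $[0,T]$ independently of $A$, and it converges to $\rho$ uniformly away from $t=0$. Hence $\liminf\tau_A\ge T_*$.

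\textbf{Step 2.} Let $T_*<\infty$, and suppose that $\tau_A\ge T_*+3\sigma$ along a subsequence, for some $\sigma>0$. Condition (b) holds on $[0,\tau_A)$. So $n_0$ solves \eqref{pks} on $[T_*/2,T_*+2\sigma]$ with $\|F\|_{L^\infty}\to0$. By Step 1 this contradicts Proposition \ref{P2}. Thus $\tau_A\to T_*$. Proposition \ref{P1} gives $\tau_A<T_A$, and then $\|n(\tau_A)\|_{L^\infty}=A^{1/4}$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Let $m=M/2\pi>4\pi^2$. The averaging map $\mathcal X_M\to\mathcal Y_m$ is continuous and open. Hence preimages of closed nowhere dense sets are closed and nowhere dense.

If $n_{\rm in}\in\mathcal S_M$, the convergence in Theorem \ref{thm2} shows that $\rho$ is bounded, and therefore global. So $\mathcal S_M$ is meagre by Proposition \ref{P3}.

If $M\notin16\pi^2\mathbb N$, then $m\notin8\pi\mathbb N$, and $\mathcal O_M=\{n_{\rm in}:T_*<\infty\}$ is open and dense. Take $T=T_*+1$. If the asserted neighbourhood and amplitude did not exist, we would obtain a sequence contradicting Theorem \ref{thm2}. Finally, for $x$-independent data the solution is $n=\rho$, $u=(\bar nt+U)e_1$, whatever the value of $A$. The last assertion therefore follows from Proposition \ref{P3}.
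\end{proof}

Part (ii) is proved in Section \ref{sharp}.

\section{A priori estimates for the linearized flow}

For $s\le t$, write $\tau=t-s$ and $\lambda=\int_s^t|\xi(\sigma)|^2d\sigma$. The term $\bar nt\partial_x$ in $\mathcal L$ multiplies each Fourier coefficient by a factor of modulus one, so we ignore it in this section. The next lemma is a consequence of Kelvin's explicit solution; compare \cite{BGM,WZ}.

\begin{lemma}\label{kelvin}
Let $\mathcal Lw+Aw_2e_1+\nabla P=0$ and $\nabla\cdot w=0$. For $k_1\ne0$,
\[
|\hat w_k(t)|\le C(1+A\tau)e^{-\lambda}|\hat w_k(s)| .
\]
\end{lemma}

\begin{proof}
We drop the index $k$ and remove the factor $e^{-\lambda}$. Differentiating $\xi\cdot\hat w=0$ determines the pressure, and we obtain
\[
\hat w'=-A\hat w_2e_1+2Ak_1\hat w_2\,\xi/|\xi|^2 .
\]
Hence $q=|\xi|^2\hat w_2$ is constant, and $\omega=k_3\hat w_1-k_1\hat w_3$ satisfies $\omega'=-Ak_3q/|\xi|^2$. With $\kappa^2=k_1^2+k_3^2$, incompressibility gives
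\[
\kappa^2|\hat w|^2=|\omega|^2+|q|^2/|\xi|^2 .
\]
In particular $|q|\le\kappa|\xi(s)||\hat w(s)|$.

For $\sigma\in[s,t]$ we have $|\xi(s)|\le|\xi(\sigma)|+A|k_1|\tau$. Therefore
\[
\frac{|q|}{\kappa|\xi(t)|}\le(1+A\tau)|\hat w(s)| .
\]
Since $\kappa\le|\xi|$ and $\int_{\mathbb R}\kappa|\xi|^{-2}d\sigma=\pi/(A|k_1|)$, we also have
\[
\frac{|\omega(t)-\omega(s)|}{\kappa}\le A|\hat w(s)|\int_s^t\frac{\kappa|\xi(s)|}{|\xi(\sigma)|^2}\,d\sigma\le(1+\pi)A\tau|\hat w(s)| .
\]
These two bounds prove the lemma.
\end{proof}

A force enters Duhamel's formula through the Leray projection, which has norm at most one on each mode.

\begin{lemma}\label{kernels}
For $k_1\neq0$,
\begin{equation}\label{ker}
\begin{aligned}
e^{-\lambda}&\le Ce^{-2\nu\tau},\\
\big(|\xi(s)|+|k_1|(1+A\tau)\big)e^{-\lambda}&\le C\tau^{-1/2}e^{-2\nu\tau},\\
(1+A\tau)e^{-\lambda}&\le CA^{1/3}e^{-2\nu\tau},\\
(1+A\tau)|\xi(s)|e^{-\lambda}&\le CA^{1/3}\tau^{-1/2}e^{-2\nu\tau}.
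\end{aligned}
\end{equation}
For $k_1=0$ and $k\ne0$, we have $e^{-\lambda}\le e^{-\tau}$ and $|\xi|e^{-\lambda}\le C\tau^{-1/2}e^{-\tau/2}$.
\end{lemma}

\begin{proof}
The integral $\int_0^\tau(a-b\sigma)^2d\sigma$ is at least $a^2\tau/4$ and at least $b^2\tau^3/12$. Hence
\[
\lambda\ge\tfrac14\tau|\xi(s)|^2,\qquad \lambda\ge k_1^2\tau+\tfrac1{12}A^2k_1^2\tau^3 .
\]
So both $|\xi(s)|$ and $|k_1|(1+A\tau)$ are at most $C(\lambda/\tau)^{1/2}$. For $k_1\ne0$ we also have $\lambda\ge(\nu\tau)^3/12$ and $A\tau=A^{1/3}\nu\tau$. This proves \eqref{ker}. The case $k_1=0$ follows from $|\xi|\ge1$.
\end{proof}

\section{Estimates for the velocity and the non-zero modes: Proof of Proposition \ref{P1}}

Put $B=A^{3/10}$, so that $A^{-1/3}B=A^{-1/30}$. We first assume (a). The last part of Lemma \ref{kernels} gives
\[
\nw U+\nw{\nabla U}+\nw{\nabla c_0}\le CB .
\]
For $t<T$, define
\[
E_1=\sup_{s\le t}e^{\nu s}\nw{n_{\neq}(s)},\qquad
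E_2=\sup_{s\le t}e^{\nu s}\nw{w_{\neq}(s)},\qquad
E_3=\sup_{s\le t}\nw{w_0(s)} .
\]
These are continuous in $t$. We make the bootstrap assumption
\begin{equation}\label{boot}
E_1\le A^{1/10},\qquad E_2+E_3\le A^{-1/10},
\end{equation}
which holds strictly at $t=0$ for large $A$. Below we use that $\int_0^\infty e^{-\nu\tau}d\tau=A^{-2/3}$ and $\int_0^\infty\tau^{-1/2}e^{-\nu\tau}d\tau=\sqrt\pi A^{-1/3}$.

\smallskip\textbf{Estimate of $E_1$.} Every product in \eqref{eqn} contains a non-zero mode. The first two lines of \eqref{ker} give
\[
E_1\le CN+CA^{-1/3}\big[(B+E_1+E_2+E_3)E_1+BE_2\big].
\]
By \eqref{boot}, $E_1\le CN$ for large $A$.

\smallskip\textbf{Estimate of $E_2$.} Apply Lemma \ref{kelvin} to the non-zero modes of \eqref{eqw}. We use the third line of \eqref{ker} for $n_{\neq}e_1$ and $(w_{\neq}\cdot\nabla U)e_1$, the second for $\partial_x(Uw_{\neq})$, and the fourth for $\nabla\cdot(w\otimes w)_{\neq}$. This yields
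\[
E_2\le CA^{-1/3}E_1+CA^{-1/3}BE_2+C(E_2+E_3)E_2 .
\]
Hence $E_2\le CNA^{-1/3}$.

\smallskip\textbf{Estimate of $E_3$.} The zero modes satisfy
\begin{align*}
(\partial_t-\Delta)w_0^\perp+\nabla P_0&=-\nabla\cdot(w^\perp\otimes w^\perp)_0,\qquad \nabla\cdot w_0^\perp=0,\\
(\partial_t-\Delta)w_{1,0}&=-Aw_{2,0}-w_0^\perp\cdot\nabla U-\nabla\cdot(w^\perp w_1)_0 .
\end{align*}
Thus $g=\nw{w_0^\perp}$ obeys, for $t'\le t$,
\[
g(t')\le C\int_0^{t'}(t'-s)^{-1/2}e^{-(t'-s)/2}\big(E_3\,g(s)+E_2^2e^{-2\nu s}\big)\,ds .
\]
Take the supremum and the integral in $t'$, and absorb the term containing $E_3$. We get
\begin{equation}\label{g}
\sup_{[0,t]}g\le CE_2^2\nu^{-1/2}\le C_NA^{-1},\qquad \int_0^tg\le CE_2^2\nu^{-1}\le C_NA^{-4/3}.
\end{equation}
The second bound controls the lift-up term:
\[
\nw{w_{1,0}}\le C(A+B)\int_0^tg+C(E_2^2+E_3^2)\le C_NA^{-1/3}+CE_3^2 .
\]
Hence $E_3\le C_NA^{-1/3}$.

\smallskip
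For large $A$ these bounds improve \eqref{boot}, so they hold on $[0,T)$. Inserting them and \eqref{g} into \eqref{flux} proves \eqref{P1est}. Moreover $\|n\|_{L^\infty}\le B+C_N$ and $\|u\|_{L^\infty}\le\bar nt+CB$. By Remark \ref{local}, $T<T_A$ if $T$ is finite.

\smallskip\textbf{Condition (b) implies condition (a).} Assume (b). By conservation of mass, $\|n_0\|_{L^2}\le C_NA^{1/8}$. Consider the maximal initial interval on which (a) holds. Splitting the Fourier series at $|\xi|=A$, we find on that interval
\[
\nw{\nabla c_0}\le C\sqrt{\log A}\,\|n_0\|_{L^2}+A^{-1}B\le C_NA^{1/8}\sqrt{\log A}.
\]
Let $h=A^{-1/3}$. In two dimensions $\nw{e^{h\Delta}f}\le Ch^{-1/2}\|f\|_{L^2}$. Duhamel's formula for \eqref{pks}, started at $\max\{t-h,0\}$, gives
\[
\nw{n_0(t)}\le N+C_NA^{7/24}+C_Nh^{1/2}\big(BA^{1/8}\sqrt{\log A}+1\big).
\]
Since $7/24<3/10$ and $1/8<1/6$, the right side is at most $B/2$ for large $A$. So (a) holds on all of $[0,T)$. \qed

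\section{Estimates for the local mass: Proof of Proposition \ref{P2}}\label{mass}

In this section $\rho$ is a smooth nonnegative solution of \eqref{pks} with mass at most $m_*$ and $\|F\|_{L^\infty}\le\gamma\le1$. Constants may depend on $m_*$.

The Green function $G$ of $\T^2$ is even, with $|\nabla G|\le C|Y|^{-1}$ and $|\nabla^2G|\le C|Y|^{-2}$. For $|Y|\le1$,
\[
\nabla G(Y)=-\frac{Y}{2\pi|Y|^2}+\nabla H(Y),\qquad H\text{ smooth}.
\]
Symmetrizing the nonlinear term as in \cite{SS1}, we obtain
\begin{equation}\label{cont}
\Big|\frac d{dt}\int\phi\rho\Big|\le C\|\phi\|_{W^{2,\infty}} .
\end{equation}
For a measure $\mu$, set
\[
\chi_r(Y)=\Big(1-\frac{|Y|^2}{r^2}\Big)_+^2,\quad
\Theta_r[\mu]=\max_a\int\chi_r(Y-a)\,d\mu,\quad
Q_R[\mu]=\sup_a\mu(B_R(a)).
\]
The weight $\chi_r$ is that of Biler, Cie\'slak, Karch and Zienkiewicz \cite{BCKZ}. Maximizing over its centre removes the errors that would otherwise spoil the constant $8\pi$.

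\begin{lemma}[Virial inequality]\label{virial}
There is $\epsilon_0=\epsilon_0(m_*)\in(0,\frac14)$ such that the following holds for $R\le1$ and $r\le\epsilon_0R$. The function $\Theta(t)=\Theta_r[\rho(t)]$ is Lipschitz. At almost every time at which $\Theta\ge8\pi$ and $Q_R[\rho(t)]\le\Theta+\epsilon_0$,
\[
r^2\Theta'\ge\Theta-8\pi-C_0\gamma r^3,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The Lipschitz bound follows from \eqref{cont}. At a time where $\Theta$ is differentiable, translate a maximizing centre to the origin. Then
\begin{equation}\label{der}
\Theta'=\int\rho\,\Delta\chi_r+\int(\rho\nabla c+F)\cdot\nabla\chi_r,\qquad \int\rho\nabla\chi_r=0 .
\end{equation}
Put $m_1=\int_{B_r}\rho$ and $I=r^{-2}\int_{B_r}|Y|^2\rho$. Since $1-\chi_r\ge|Y|^2/r^2$ on $B_r$,
\begin{equation}\label{small}
I\le m_1-\Theta\le\epsilon_0,\qquad \int_{B_R\setminus B_r}\rho\le\epsilon_0 .
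\end{equation}
The diffusion term in \eqref{der} equals $r^{-2}(16I-8m_1)$. The flux term is at least $-C_0\gamma r$. On $B_r$ we split
\[
\nabla c(Y)=-\frac1{2\pi}\int_{B_r}\frac{Y-Y'}{|Y-Y'|^2}\rho(Y')\,dY'+b(Y).
\]

\textbf{The inner interaction.} Write $p=Y/r$ and $p'=Y'/r$. After symmetrization, the first part contributes
\[
\frac1{\pi r^2}\iint_{B_r\times B_r}\mathcal K\,\rho(Y)\rho(Y')\,dYdY',
\]
where
\begin{align*}
\mathcal K&=\frac{\big((1-|p|^2)p-(1-|p'|^2)p'\big)\cdot(p-p')}{|p-p'|^2}\\
&=1-\frac{|p|^2+|p'|^2}2-\frac{(|p|^2-|p'|^2)^2}{2|p-p'|^2}
\ \ge\ 1-|p|^2-|p'|^2-p\cdot p' .
\end{align*}
Here we used $\big||p|^2-|p'|^2\big|\le|p-p'||p+p'|$. The second identity in \eqref{der} says that $\int_{B_r}p\,\rho=\int_{B_r}|p|^2p\,\rho$, and this vector has length at most $I$. So the inner interaction is at least
\[
\frac1{\pi r^2}\big(m_1^2-2m_1I-I^2\big).
\]

\textbf{The outer field.} By \eqref{der} we may replace $b$ by $b-b(0)$. For $Y\in B_r$ and $Y'\notin B_r$, we claim that
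\[
|\nabla\chi_r(Y)|\,|\nabla G(Y-Y')-\nabla G(-Y')|\le\frac{C|Y|^2}{r^2|Y'|^2}.
\]
If $|Y|\le|Y'|/2$, this follows from $|\nabla\chi_r|\le4|Y|/r^2$ and the bound on $\nabla^2G$. Otherwise $|Y|$ and $|Y'|$ are both comparable to $r$. Then $|\nabla\chi_r(Y)|\le8(r-|Y|)/r^2\le8|Y-Y'|/r^2$, and the claim follows from the bound on $\nabla G$. Adding the smooth contribution of $H$ and using \eqref{small}, we get
\[
\Big|\int\rho\,\nabla\chi_r\cdot b\Big|\le CI\Big(m_*+\frac{\epsilon_0}{r^2}+\frac{m_*}{R^2}\Big)\le\frac{C\epsilon_0I}{r^2}.
\]

Collecting the terms,
\[
r^2\Theta'\ge\frac1\pi(m_1-2I)(m_1-8\pi)-C\epsilon_0I-C_0\gamma r^3 .
\]
By \eqref{small}, $m_1-2I\ge7\pi$ and $m_1-8\pi\ge\Theta-8\pi+I$. The lemma follows once $C\epsilon_0\le7$.
\end{proof}

\begin{lemma}[Bound for solutions that survive]\label{survive}
For each $\sigma>0$ there is $r_0=r_0(m_*,\sigma)>0$ such that every solution on $[t_0,t_1+\sigma]$, with $t_1\ge t_0$, satisfies
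\[
\Theta_r[\rho(t_0)]\le8\pi+e^{-(t_1-t_0)/r^2}+C_0\gamma r^3\qquad\text{for }r\le r_0 .
\]
\end{lemma}

\begin{proof}
We first claim that there is $R=R(m_*,\sigma)\le1$ with
\begin{equation}\label{QR}
Q_R[\rho(t)]\le8\pi+\epsilon_0\qquad\text{for }t\in[t_0,t_1].
\end{equation}
If not, after shifting time there are solutions $\rho_j$ on $[0,\sigma]$ such that $\rho_j(0)$ converges weakly to a measure whose largest atom has mass $\theta\ge8\pi+\epsilon_0$. Choose $R\le\frac12$ so that this measure gives mass at most $\theta+\epsilon_0/4$ to every closed ball of radius $2R$. Apply \eqref{cont} to the translates of a cutoff function. We obtain $\sigma'\in(0,\sigma]$ such that, for large $j$,
\[
Q_R[\rho_j(t)]\le\theta+\epsilon_0/2\qquad\text{on }[0,\sigma'] .
\]
Fix a small $r$. For large $j$ we have $\Theta_r[\rho_j(0)]>\theta-\epsilon_0/2$. As long as this inequality persists, Lemma \ref{virial} gives
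\[
\Theta'\ge\frac{\epsilon_0}{2r^2}-C_0r\ge\frac{\epsilon_0}{4r^2}.
\]
So it persists on $[0,\sigma']$, and $\Theta(\sigma')>m_*$ if $r$ is small enough. This is impossible, and \eqref{QR} follows.

Let $r_0=\epsilon_0R$ and $Z=\Theta_r[\rho]-8\pi-C_0\gamma r^3$. If $Z(t_0)>0$, then \eqref{QR} and Lemma \ref{virial} give $Z'\ge Z/r^2$ on $[t_0,t_1]$. Since $Z(t_1)\le1$, the lemma follows.
\end{proof}

The next lemma is a local form of Wei's monotonicity formula \cite{Wei}.

\begin{lemma}[Local mass below $8\pi$]\label{sub}
Let $F=0$, $0<\delta\le\frac78$ and $R,h\in(0,1]$. Assume that
\[
\int_{B_R(a_0)}\rho(t)\le8\pi(1-\delta)\qquad\text{for }t\in[t_0,t_1).
\]
Then $|\nabla c|\le C(m_*,R,h,\delta)$ on $[t_0+2h,t_1)\times B_{R/2}(a_0)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{morrey}
\int_{B_r(a)}\rho(t')\le Cr^{2\delta}\qquad\text{for }a\in B_{R/2}(a_0),\ t'\in[t_0+h,t_1).
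\end{equation}
Translate $a$ to the origin. We may assume $r\le R/8$. For $t\in[t'-h,t']$, put
\[
s=t'+r^2-t,\qquad g=e^{-|Y|^2/4s},\qquad J(t)=\int\zeta g\rho ,
\]
where $0\le\zeta\le1$ is a cutoff equal to one on $B_{R/8}$ and supported in $B_{R/4}$. Every term containing $1-\zeta$ or a derivative of $\zeta$ is bounded uniformly in $s$. Also $(\partial_t+\Delta)g=-g/s$.

Write $g'=g(Y')$. Since $g$ is radially decreasing,
\[
\frac{(gY-g'Y')\cdot(Y-Y')}{|Y-Y'|^2}=\frac{g+g'}2+\frac{(g-g')(|Y|^2-|Y'|^2)}{2|Y-Y'|^2}\le\frac{g+g'}2 .
\]
So the logarithmic self-interaction of the mass in $B_{R/2}$ contributes to $J'$ at most
\[
\frac1{8\pi s}\int_{B_{R/2}}\rho\int_{B_{R/2}}g\rho+C\le\frac{1-\delta}sJ+C .
\]
The rest of $\nabla c$ is bounded on $B_{R/4}$. Splitting the integral at $|Y|=s^{1/4}$, we see that it contributes at most $Cs^{-3/4}J+C$. Hence
\[
(s^{-\delta}J)'\le Cs^{-3/4}(s^{-\delta}J)+Cs^{-\delta}.
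\]
Both coefficients are integrable near $s=0$, and $s\ge h$ at the initial time. Gronwall's inequality gives $J(t')\le Cr^{2\delta}$, which proves \eqref{morrey}.

By \eqref{morrey}, there is a fixed radius $R'$ such that each ball $B_{R'}(a)$ with $a\in B_{R/2}(a_0)$ has mass at most $\pi$ for $t\ge t_0+h$. Applying \eqref{morrey} on that ball with $\delta=\frac78$, we get $\int_{B_r(a)}\rho\le Cr^{7/4}$ for $t\ge t_0+2h$. Summing over dyadic annuli bounds $|\nabla c(a)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By \eqref{cont}, $\rho(t)$ converges weakly to a measure $\mu$ as $t\to T_*$.

Suppose that all atoms of $\mu$ have mass less than $8\pi$. Then $Q_R[\rho(t)]\le8\pi(1-\delta)$ near $T_*$, for some $R,\delta>0$. Lemma \ref{sub} bounds $\nabla c$ up to $T_*$. Duhamel's formula then bounds $\rho$, which is impossible. So $\mu$ has an atom of mass at least $8\pi$.

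Next,
\[
\partial_t\rho-\Delta\rho+\nabla c\cdot\nabla\rho=\rho(\rho-\bar\rho)\ge-\bar\rho\rho .
\]
The maximum principle gives $\rho\ge c_*:=e^{-\bar\rho T_*}\min\rho(0)>0$. Therefore
\begin{equation}\label{excess}
\Theta_r[\mu]\ge8\pi+\tfrac\pi3c_*r^2\qquad\text{for all }r\le1 .
\end{equation}

Assume that a sequence $\rho_j$ as in the proposition exists. Its masses are bounded. Apply Lemma \ref{survive} to $\rho_j$ with $t_0=t<T_*$ and $t_1=T_*+\sigma$. Let $j\to\infty$, and then $t\to T_*$. We obtain $\Theta_r[\mu]\le8\pi+e^{-\sigma/r^2}$ for $r\le r_0$. This contradicts \eqref{excess} for small $r$.
\end{proof}

\section{Long-time behaviour of the zero mode: Proof of Proposition \ref{P3}}

In this section $\rho$ solves \eqref{ks} on $\T^2$ with a datum in $\mathcal Y_m$.

\subsection{Boundedness and convergence}
The first lemma is the analogue on the torus of a quantization result of Senba and Suzuki \cite{SS2}.

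\begin{lemma}\label{bounded}
If $m\notin8\pi\mathbb N$, every global solution is bounded.
\end{lemma}

\begin{proof}
Letting $t_1\to\infty$ in Lemma \ref{survive}, we find $r_0>0$ with $\Theta_{r_0}[\rho(t)]\le8\pi$ for all $t\ge1$. Suppose that $\|\rho(t_j)\|_{L^\infty}\to\infty$, where $t_j\to\infty$. By \eqref{cont}, a subsequence of $\rho_j(t)=\rho(t_j+t)$ converges weakly, uniformly for $|t|\le1$, to a weakly continuous family of measures $\mu(t)$. Let $S$ be the finite set of atoms of $\mu(0)$ of mass at least $8\pi$.

Let $b\notin S$. By \eqref{cont} and Lemma \ref{sub}, the drifts $\nabla c_j$ are bounded, uniformly for large $j$, on some cylinder $(-h,h)\times B_{2R}(b)$. Harnack's inequality (Lemma \ref{harnack}) gives
\begin{equation}\label{har}
\sup_{B_R(b)}\rho_j(0)\le C,\qquad
\sup_{B_R(b)}\rho_j(t)\le C_t\inf_{B_R(b)}\rho_j(0)\quad(-h<t<0).
\end{equation}
The first bound and a finite covering show that $S$ is not empty.

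Since $\Theta_{r_0}[\mu(0)]\le8\pi$, each $a\in S$ has mass exactly $8\pi$, and $\mu(0)$ vanishes on $B_{r_0}(a)\setminus\{a\}$. So the set $V$ of points of $\T^2\setminus S$ near which $\mu(0)$ vanishes is open and nonempty.

If $b\notin S$ is a limit point of $V$, the infimum in \eqref{har} tends to zero. Then $\mu(t)$ vanishes on $B_R(b)$ for $-h<t<0$, and by continuity also for $t=0$. Thus $b\in V$. Since $\T^2\setminus S$ is connected, it equals $V$. Hence $m=8\pi\,\#S$, a contradiction.
\end{proof}

The next lemma uses Simon's method \cite{Sim}, which was applied to the fully parabolic system in \cite{FLP}.

\begin{lemma}\label{conv}
Every bounded global solution converges uniformly to a positive steady state.
\end{lemma}

\begin{proof}
For $t\ge1$, the solution is bounded in $C^3$ by parabolic regularity, and bounded away from zero by Lemma \ref{harnack}. Normalize $c$ by $\int e^c=m$, and put
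\[
p=\log\rho-c,\qquad \mathcal F=\int\rho\log\rho-\frac12\int|\nabla c|^2,\qquad D=\int\rho|\nabla p|^2 .
\]
Then $\mathcal F'=-D$ and $\|\partial_t\rho\|_{H^{-1}}\le C\sqrt D$. Along some $t_j\to\infty$ we have $D\to0$, and $\rho(t_j)$ converges in $C^2$ to a steady state $\rho_*=e^{c_*}$. The energy $\mathcal F$ decreases to its value $\mathcal F_*$ at $\rho_*$.

For the functional $\mathcal I(c)=\int\big(\frac12|\nabla c|^2-e^c+\bar\rho c\big)$, direct computation gives
\[
\mathcal F=\int\rho p+\mathcal I(c)+m,\qquad \mathcal I'(c)=\rho-e^c .
\]
Write $\rho-e^c=\omega p$. The function $\omega$ lies between two positive constants, and $\int\omega p=0$. Poincar\'e's inequality gives $\|p\|_{L^2}\le C\sqrt D$. Hence
\[
\|\mathcal I'(c)\|_{L^2}\le C\sqrt D,\qquad 0\le\int\rho p=\int(\rho p-\rho+e^c)\le CD .
\]

By compactness of the orbit, $c$ is close to $c_*$ in $C^{2,1/2}$ whenever $\rho$ is close to $\rho_*$ in $H^{-1}$. In such a neighbourhood, Lemma \ref{simon} yields $(\mathcal F-\mathcal F_*)^{1-\theta}\le C\sqrt D$. If $\mathcal F$ reaches $\mathcal F_*$, the solution is stationary from then on. Otherwise,
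\[
\|\partial_t\rho\|_{H^{-1}}\le-C\frac d{dt}(\mathcal F-\mathcal F_*)^\theta
\]
in that neighbourhood. Starting from $t_j$ with $j$ large, the orbit therefore stays in the neighbourhood and has finite length. So it converges to $\rho_*$ in $H^{-1}$, and uniformly by compactness.
\end{proof}

\subsection{Instability of the steady states}
The following inequality is due to Li and Yau \cite{LY} and uses Hersch's balancing argument \cite{Her}. We include the short computation.

\begin{lemma}\label{liyau}
Let $\rho_*>0$ be continuous with mass $m>4\pi^2$. There is a smooth function $\phi$ with $\int\rho_*\phi=0$ and $\int|\nabla\phi|^2<\int\rho_*\phi^2$.
\end{lemma}

\begin{proof}
Let $\Phi=2^{-1/2}(\cos y,\sin y,\cos z,\sin z)$, a map from $\T^2$ to $S^3$. By Lemma \ref{hersch}, there is $a$ such that $\Psi=\Gamma_a\circ\Phi$ satisfies $\int\rho_*\Psi=0$. Put $b=2a/(1+|a|^2)$ and $f=1-b\cdot\Phi>0$. Since $|\nabla\Phi|^2=1$,
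\[
|\nabla\Psi|^2=\frac{(1-|a|^2)^2}{|\Phi-a|^4}=\frac{1-|b|^2}{f^2}.
\]
We have $\Delta f=1-f$. The vectors $\Phi$, $\sqrt2\,\partial_y\Phi$ and $\sqrt2\,\partial_z\Phi$ are orthonormal, so $2|\nabla f|^2+(1-f)^2\le|b|^2$. Hence
\[
0=\int\Delta\log f=\int\Big(\frac{1-f}f-\frac{|\nabla f|^2}{f^2}\Big)\ge\frac12\int\Big(\frac{1-|b|^2}{f^2}-1\Big).
\]
Thus $\int|\nabla\Psi|^2\le4\pi^2<m=\int\rho_*|\Psi|^2$. One of the components of $\Psi$ has the required properties.
\end{proof}

\begin{lemma}[Cone condition]\label{cone}
Let $\rho_*$ be a positive steady state of mass $m>4\pi^2$. There are $\delta>0$ and a continuous quadratic form $\mathcal C$ on the mean-zero functions in $L^2$, taking a positive value somewhere, with the following property. If two solutions of mass $m$ satisfy $\|\rho^i(t)-\rho_*\|_{L^\infty}\le\delta$ for all $t\ge t_0$ and $i=1,2$, then
\[
\mathcal C\big(\rho^1(t_0)-\rho^2(t_0)\big)\le0 .
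\]
\end{lemma}

\begin{proof}
On mean-zero functions, define the norm $\|h\|_*^2=\int\rho_*|\nabla\psi|^2$, where $-\nabla\cdot(\rho_*\nabla\psi)=h$. It is equivalent to the $H^{-1}$ norm. The linearization at $\rho_*$ is
\[
L_*h=\nabla\cdot\big(\rho_*\nabla(h/\rho_*-Kh)\big).
\]
It is symmetric for the associated inner product, and
\[
-\langle L_*h,h\rangle_*=\mathcal Q(h):=\int\frac{h^2}{\rho_*}-\int hKh .
\]
For a large constant $C$, the form $\mathcal Q+C\|\cdot\|_*^2$ is equivalent to $\|\cdot\|_{L^2}^2$. Since $L^2$ embeds compactly in $H^{-1}$, there is an orthonormal basis for $\langle\cdot,\cdot\rangle_*$ in which $\mathcal Q(h)=\sum_j\mu_jh_j^2$, with $\mu_1\le\mu_2\le\dots\to\infty$.

Take $h=\rho_*\phi$ with $\phi$ from Lemma \ref{liyau}. Then
\[
\int hKh\ge2\int h\phi-\int|\nabla\phi|^2>\int\rho_*\phi^2=\int\frac{h^2}{\rho_*}.
\]
So $\mu_1<0$. Choose $\beta\in(0,-\mu_1)$ such that $-\beta$ is none of the $\mu_j$, and set
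\[
\mathcal C(h)=\sum_{\mu_j<-\beta}h_j^2-\sum_{\mu_j>-\beta}h_j^2 .
\]

The difference $h=\rho^1-\rho^2$ solves $\partial_th=L_*h-\nabla\cdot\mathcal R$, where
\[
\mathcal R=h\nabla K(\rho^1-\rho_*)+(\rho^2-\rho_*)\nabla Kh,\qquad \|\mathcal R\|_{L^2}\le C\delta\|h\|_{L^2}.
\]
Therefore, for small $\delta$,
\[
\frac12\frac d{dt}\mathcal C(h)-\beta\,\mathcal C(h)\ge\sum_j|\mu_j+\beta|h_j^2-C\delta\|h\|_{L^2}^2\ge0 .
\]
If $\mathcal C(h(t_0))>0$, then $\mathcal C(h)$ grows exponentially. This contradicts the boundedness of $h$.
\end{proof}

\subsection{The category argument}
\begin{proof}[Proof of Proposition \ref{P3}]
The space $C(\T^2)$ is separable. So there are countably many positive steady states $\rho_k$ of mass $m$, with radii $\delta_k$ from Lemma \ref{cone}, such that the open balls of radius $\delta_k/2$ around them cover all positive steady states of mass $m$. For integers $l\ge1$, let $\mathcal N_{k,l}$ be the set of data in $\mathcal Y_m$ whose solution is global and satisfies
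\[
\|\rho(t)-\rho_k\|_{L^\infty}\le\delta_k\qquad\text{for all }t\ge l .
\]
By Lemma \ref{conv}, these sets cover all data with bounded global solutions. They are closed, by Proposition \ref{P2} and continuous dependence.

Suppose that $\mathcal N_{k,l}$ has an interior point, with solution $\rho$. Perturb this datum in a smooth mean-zero direction $h(0)$, apply Lemma \ref{cone}, and let the size of the perturbation tend to zero. We get $\mathcal C(h(l))\le0$, where
\[
\partial_th=\Delta h-\nabla\cdot(h\nabla c+\rho\nabla Kh).
\]
We claim that the functions $h(l)$ obtained in this way are dense in the mean-zero subspace of $L^2$.

Let $\phi_l\in L^2$ be orthogonal to all of them. Solve the adjoint equation
\[
-\partial_t\phi=\Delta\phi+\nabla c\cdot\nabla\phi-K\nabla\cdot(\rho\nabla\phi),\qquad \phi(l)=\phi_l,
\]
on $[0,l]$. Since $\int h\phi$ is conserved, $\phi(0)$ is constant. Constants solve the adjoint equation, and its lower order terms are bounded from $H^1$ to $L^2$. Lemma \ref{back}, applied in reversed time to $\phi-\phi(0)$, shows that $\phi_l$ is constant. This proves the claim.

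It follows that $\mathcal C\le0$ everywhere, contrary to Lemma \ref{cone}. So each $\mathcal N_{k,l}$ is nowhere dense.

If $m\notin8\pi\mathbb N$, Lemma \ref{bounded} shows that these sets cover all data with global solutions. By Baire's theorem, the data with finite lifespan are dense. They form an open set by Proposition \ref{P2}.
\end{proof}

\section{Sharpness of the second mass threshold}\label{sharp}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
The condition $M<8\pi^3$ means that $\bar n<1$. By \eqref{pks}, the function $h=n_0-\bar n$ has mean zero and solves
\[
\partial_th=(\Delta+\bar n)h-\nabla\cdot(h\nabla Kh+F).
\]
For $k\neq0$ we have $|\xi|^2-\bar n\ge(1-\bar n)|\xi|^2$. Hence, with $\beta=(1-\bar n)/2$,
\[
|\xi|e^{-(|\xi|^2-\bar n)\tau}\le C_M\tau^{-1/2}e^{-\beta\tau}.
\]
Let $N=\max\{1,\nw{n_{\rm in}}\}$ and $E(t)=\sup_{s\le t}\nw{h(s)}$. As long as $E\le1$, condition (a) of Proposition \ref{P1} holds for large $A$. Duhamel's formula and \eqref{Fint} give
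\[
E(t)\le\nw{h(0)}+C_ME(t)^2+C_{M,N}A^{-1/3}.
\]

Choose $\delta\in(0,\frac13)$ with $9C_M\delta<1$. Then choose $\delta_M$ so that $\|h(0)\|_{H^2}<\delta_M$ implies $\nw{h(0)}\le\delta$. Take $A$ so large that $C_{M,N}A^{-1/3}\le\delta$. The value $E=3\delta$ violates the last inequality, so by continuity $E<3\delta$ on $[0,T_A)$. Proposition \ref{P1} now gives $T_A=\infty$ and $\|n(t)\|_{L^\infty}\le2+C_N$ for all $t$. Thus $n_{\rm in}\in\mathcal S_M$.
\end{proof}

\appendix
\section{Classical results used in the proofs}

\begin{lemma}[Aronson--Serrin \cite{AS}]\label{harnack}
Let $\rho\ge0$ be a classical solution of $\partial_t\rho=\nabla\cdot(\nabla\rho-b\rho)$ in $(t_0,t_3)\times B_{2R}$, with $|b|\le L$. For $t_0<t_1<t_2<t_3$,
\[
\sup_{B_R}\rho(t_1)\le C\inf_{B_R}\rho(t_2),
\]
where $C$ depends only on $L$, $R$ and the differences of the four times.
\end{lemma}

\begin{lemma}[Simon {\cite[Theorem 3]{Sim}}]\label{simon}
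Let $c_*$ be a smooth critical point of $\mathcal I(c)=\int_{\T^2}\big(\frac12|\nabla c|^2-e^c+\bar\rho c\big)$. There are $\theta\in(0,\frac12)$ and $\eta>0$ such that
\[
|\mathcal I(c)-\mathcal I(c_*)|^{1-\theta}\le\|\mathcal I'(c)\|_{L^2}
\]
whenever $\|c-c_*\|_{C^{2,1/2}}<\eta$.
\end{lemma}

\begin{lemma}[Hersch \cite{Her}; Li--Yau \cite{LY}]\label{hersch}
For $a\in\mathbb R^4$ with $|a|<1$, the map
\[
\Gamma_a(p)=\frac{(1-|a|^2)(p-a)}{|p-a|^2}-a
\]
is a conformal diffeomorphism of $S^3$ with conformal factor $(1-|a|^2)/|p-a|^2$. For each finite measure $\mu$ on $S^3$ without atoms, there is such an $a$ with $\int\Gamma_a\,d\mu=0$.
\end{lemma}

\begin{lemma}[Lions--Malgrange \cite{LM}]\label{back}
Let $\phi\in C([0,T];L^2(\T^2))$ belong to $L^2H^2\cap H^1L^2$ on every interval $[\epsilon,T]$ with $\epsilon>0$. If $\|\partial_t\phi-\Delta\phi\|_{L^2}\le C\|\phi\|_{H^1}$ for almost every $t$ and $\phi(T)=0$, then $\phi\equiv0$.
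\end{lemma}

\end{document}
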